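\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rb}{\overline{\mathbb{R}}{}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\emb}[2]{\mathcal{K}_{#1,#2}}
\numberwithin{equation}{section}

\title{The Haefliger invariant and the cube of the Gauss form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Long knots; configuration space integral; Haefliger invariant}

\begin{document}

\begin{abstract}
Sakai showed that, for odd $n-j\ge3$, a corrected configuration space integral defines a non-zero class of degree $2n-3j-3$ on the space of long $j$-knots in $\R^n$, and that in degree zero this class is the Haefliger invariant. We give a short proof. We show that (1) his formula integrates the cube of one closed form over the knot exterior with a collar attached, (2) this form can be replaced by any other closed form with the same boundary values, and (3) one replacement gives Haefliger's definition, while another gives the value $\pm1$ on an explicit sphere of knots.
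\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a cohomology class of the space of long knots in odd codimension.

\begin{defn}
Let $\iota:\R^j\to\R^n$ be the standard inclusion. We write $\emb{n}{j}$ for the space of \emph{long knots}, the smooth embeddings $\R^j\to\R^n$ that agree with $\iota$ outside $[-1,1]^j$.
\end{defn}

Configuration space integrals assign to a graph $\Gamma$ a differential form $I(\Gamma)$ on $\emb{n}{j}$. They were developed for $j=1$ in \cite{BT,CCL} and for codimension two in \cite{CR,Wat}. Sakai \cite{S1} extended them to other dimensions and applied them to the Haefliger invariant $\pi_0(\emb{6k}{4k-1})\cong\Z$ \cite{H1,H2}. Our purpose is to give a simpler proof of his main theorem. The graph cocycle $H$ and the correction term $c$ in the statement are his, and are recalled in \S\ref{sec_integral}.

\begin{thm}[{\cite[Theorem 1.3]{S1}}]\label{thm_main}
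Let $n-j\ge3$ be odd and let $m:=2n-3j-3\ge0$.
\begin{enumerate}
\item The $m$-form $\calH:=I(H)+c$ on $\emb{n}{j}$ is closed.
\item If $m=0$, that is, $(n,j)=(6k,4k-1)$, then $\calH$ equals the Haefliger invariant up to a global sign.
\item The class $[\calH]\in H^m_{DR}(\emb{n}{j})$ takes the value $\pm1$ on an element of $\pi_m(\emb{n}{j})$. In particular it is non-trivial.
\end{enumerate}
\end{thm}

The proof in \cite{S1} examines the boundary faces of two four-point configuration spaces. It then shows that $\calH$ is independent of the volume forms and additive under connected sum, and evaluates $\calH$ on the generator of Budney \cite{Bu} and Roseman--Takase \cite{RT}. The evaluation involves limiting arguments and a signed count of $32$ regions, and is adapted separately for $m>0$. Sakai later evaluated $\calH$ on Haefliger's generator through a crossing change formula \cite{S2}, which Gauniyal and Turchin \cite{GT} reproved by combinatorial methods.

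We begin instead by integrating out the univalent vertices. This produces a closed form $A$ on the knot exterior, the \emph{Gauss form}. Its value along the knot is a sum $\psi+\alpha$, and (1) follows by expanding $(\psi+\alpha)^3$. One term of $6\calH$ is the integral of $A^3$. The main observation is that the other two terms together are the integral of $A^3$ over a collar, across which $A$ is deformed to a standard form. By Stokes' theorem we may then replace $A$ by a more convenient form (Proposition \ref{prop_key}). This proves (2) for all knots at once, and (3) for all $m$ at once. We need neither additivity, nor localized volume forms, nor any knowledge of generators. Besides textbook topology and the compactification on which $I$ is defined, we use only Haefliger's definition and a theorem of Milnor and Kervaire, both stated in \S\ref{subsec_Haefliger}.

Several ingredients have precedents. For $k=1$, the relation between Haefliger knots and cubic forms goes back to Wall \cite{Wall}. Closest to our viewpoint is Moriyama \cite{Mo}, who, also for $k=1$, uses a cohomological version of the splitting $\psi+\alpha$ to generalize the Haefliger invariant; see also Takase's formula \cite{T}. The cube of an angular form was integrated by Bott and Cattaneo \cite{BC}, and it occurs as a boundary term of a cubic integral in \cite{FHMM}. Our example for (3) is a braided form of Haefliger's Borromean construction, of the kind studied by Koytcheff \cite{Koy}. As in \cite{Bu,S1}, we regard a level-preserving knot as a family of knots.

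The other theorem of \cite{S1} deals with even codimension and is independent of Theorem \ref{thm_main}. For completeness we include it as Theorem \ref{thm_even}. There we only shorten the usual argument and claim no new method.

In \S\ref{sec_integral} we express $\calH$ through the Gauss form and prove (1). Parts (2) and (3) are proved in \S\ref{sec_Haefliger}. Even codimension is treated in \S\ref{sec_vanish}.

\section{Configuration space integral}\label{sec_integral}

Until \S\ref{sec_vanish} we write $n-j=2k+1$, so that $m+j=4k-1$ and $m+n=6k$.

\smallskip\noindent
\textbf{Notation.} A form on $\emb{n}{j}$ is given by its pull-backs along smooth families $f:P\to\emb{n}{j}$. We usually suppress $p\in P$, and $df$ means the derivative in the $\R^j$-direction. In fiber integrals and product orientations the fiber comes last. Pull-backs by obvious projections are omitted, and the value of a form on a face means its pull-back to that face.

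Fix volume forms of integral one on $S^{n-1}$ and $S^{j-1}$. For a nowhere zero map $z$ to $\R^n$ or $\R^j$, let $\theta(z)$ or $\eta(z)$ be the pull-back by $z/|z|$. As in \cite{S1}, we assume only that $\theta(-z)=(-1)^n\theta(z)$ and $\eta(-z)=(-1)^j\eta(z)$.

\subsection{The two graphs}

The graph $H_1$ is a path with four vertices on the knot. The graph $H_2$ is a tripod with its feet on the knot. Their integrals are
\begin{align*}
I(H_1)&=\pm\int_{x_1,\dots,x_4\in\R^j}\theta(f(x_2)-f(x_1))\,\eta(x_3-x_2)\,\theta(f(x_3)-f(x_4)),\\
I(H_2)&=\pm\int_{y\in\R^n,\ x_1,x_2,x_3\in\R^j}\ \prod_{i=1}^3\theta(y-f(x_i)).
\end{align*}
They converge absolutely, because the integrands extend smoothly to the compactified configuration spaces \cite{BT}.

The graph coboundary records the terms of Stokes' formula that come from the collision $x_2=x_3$ in $H_1$ and from the three collisions $y=f(x_i)$ in $H_2$. All four yield the same graph, a path of two $\theta$-edges. The graphs are oriented so that these terms cancel in
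\[
H:=\tfrac12H_1+\tfrac16H_2 .
\]
This is the cocycle condition, and it determines $I(H)$ up to a global sign.

\subsection{Linear knots and the correction term}

Let $\I$ be the space of linear injections $L:\R^j\to\R^n$. Let $\pi:S\to\I$ be the $S^{2k}$-bundle of unit vectors $\nu\perp L\R^j$. Define a $2k$-form on $S$ by
\[
\psi:=\int_{v\in\R^j}\theta(\nu-Lv).
\]
It is smooth, since the directions of $\nu-Lv$ fill a hemisphere.

\begin{lem}\label{lem_psi}
The form $\psi$ is closed and $\pi_*\psi^2=0$. The fibers of $\pi$ can be oriented so that $\pi_*\psi=1$.
\end{lem}

\begin{proof}
By Stokes' theorem $d\psi=\pm\int_{e\in S^{j-1}}\theta(Le)$. The substitution $e\mapsto-e$ multiplies this by $(-1)^{n+j}=-1$, so it vanishes. Similarly, the substitution $v\mapsto-v$ shows that $\psi$ is odd under $\nu\mapsto-\nu$. This map therefore preserves $\psi^2$, and it reverses the orientation of the fibers, so $\pi_*\psi^2=0$. Finally, for fixed $L$, the direction of $\nu-Lv$ defines a diffeomorphism $S^{2k}\times\R^j\to S^{n-1}\setminus L\R^j$.
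\end{proof}

We use this orientation. Let $\sigma$ be the restriction of $\psi$ to the fiber $S^{2k}$ over $\iota$. Then $\int\sigma=1$ and $\sigma^2=0$.

The real cohomology of $\I\simeq SO(n)/SO(2k+1)$ is an exterior algebra on generators of odd degrees $\ge2k+1$. It thus vanishes in degree $4k$. Choose any form $\mu$ on $\I$ with $d\mu=\pi_*\psi^3$, and put
\[
c:=-\frac16\int_{\R^j}(df)^*\mu .
\]
This is the correction term of \cite{S1}. Indeed, the anomaly used there is the integral of the tripod over a linear knot, modulo translation and dilation. Normalizing $y$ to be a unit normal vector turns it into $\pi_*\psi^3$.

\subsection{The Gauss form}

Let $\Rb^d$ be the closed ball obtained by adding to $\R^d$ its sphere of directions at infinity. The \emph{trace} $(p,x)\mapsto(p,f_p(x))$ of a family embeds $D:=P\times\Rb^j$ in $P\times\Rb^n$. The \emph{exterior} $X$ is the real oriented blow-up of $P\times\Rb^n$ along $D$. Thus $D$ is replaced by a boundary face, the normal sphere bundle $N=(df)^*S$, on which $\psi$ is defined by pull-back.

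For $y=(y',y'')\in\R^j\times\R^{2k+1}$ put $\rho(y):=y''/|y''|$. Define $2k$-forms
\[
A:=\int_{x'\in\R^j}\theta(y-f(x')),\qquad
\alpha:=\int_{x'\in\R^j\setminus\{x\}}\theta(f(x)-f(x')).
\]

\begin{prop}\label{prop_gauss}
The forms $A$ and $\alpha$ extend to smooth closed forms on $X$ and $D$ respectively, and
\[
A|_N=\psi+\alpha .
\]
On the faces at infinity, and also for the constant family $\iota$, we have $A=\rho^*\sigma$ and $\alpha=0$.
\end{prop}

As $y$ approaches the knot, $\psi$ comes from the points $x'$ that collide with $y$, and $\alpha$ from the others. The next lemma shows that the intermediate range produces no logarithms.

\begin{lem}\label{lem_odd}
Let $b(s,t)$ be smooth for $|s|,|t|\le1$ and $|st|$ small, possibly with parameters. Suppose $b(-s,-t)=-b(s,t)$. Then $J_b(r):=\int_r^1b(r/t,t)\,dt/t$ extends smoothly to $r=0$, with value $\int_0^1(b(t,0)+b(0,t))\,dt/t$.
\end{lem}

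\begin{proof}
Since $b(0,0)=0$, we can write $b=b(s,0)+b(0,t)+st\,b_1$, with $b_1$ smooth and odd. Then
\[
J_b=\int_r^1\bigl(b(t,0)+b(0,t)\bigr)\frac{dt}t+rJ_{b_1}.
\]
The first term is smooth and the second is $O(r|\log r|)$, so $J_b$ extends continuously with the stated value. Moreover $\partial_r(rJ_{b_1})=J_{b_2}-b_1(1,r)$, where $b_2=b_1+s\partial_sb_1$ is again odd. By induction all derivatives extend continuously.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_gauss}]
We work locally in $P$. For finite $y$ off the knot, the integrand of $A$ is smooth in $x'\in\Rb^j$. It vanishes on $\partial\Rb^j$, where the direction lies in a fixed $S^{j-1}$. So $A$ is smooth and closed at such $y$.

For $f=\iota$, the substitution $x'=y'+|y''|v$ gives $A=\rho^*\sigma$, and the integrand of $\alpha$ is zero. For general $f$ and large $y$ we therefore have
\[
A=\rho^*\sigma+R,\qquad R:=\int_{x'\in[-1,1]^j}\bigl(\theta(y-f(x'))-\theta(y-\iota x')\bigr),
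\]
and $\alpha=R|_D$ for large $x$. The form $R$ is smooth near $P\times\partial\Rb^n$. It vanishes on that face, where both directions equal that of $y$. This proves all the claims near infinity.

Near a finite point of $N$, write $y=f(x)+r\nu$ and $x'=x+u$. Write also $f(x+u)-f(x)=M(u)u$, where $M$ is smooth and $M(0)=df_x$. We divide the integral defining $A$ into three parts.

The part $|u|\ge1$ is smooth at $r=0$. So is the part $|u|\le r$, which equals $\int_{|v|\le1}\theta(\nu-M(rv)v)$. In the part $r\le|u|\le1$, put $u=te$ with $|e|=1$, and $s=r/t$. This part is the integral, along the arc $\{st=r,\ r\le t\le1\}$, of
\[
\Xi:=\int_{e\in S^{j-1}}\theta\bigl(s\nu-M(te)e\bigr)=\Xi_0+\Xi_1\,ds+\Xi_2\,dt+\Xi_3\,ds\,dt .
\]
Since $f$ is an embedding, $s\nu-M(te)e\ne0$ when $st=0$. Hence $\Xi$ is smooth for $|s|,|t|\le1$ and $|st|$ small. The substitution $e\mapsto-e$ shows that $\Xi$ is odd under $(s,t)\mapsto(-s,-t)$. In the coordinates $(r,t)$, its part containing $dt$ is
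\[
(t\,\Xi_2-s\,\Xi_1+\Xi_3\,dr)\,dt/t,
\]
and the coefficients in the bracket are odd functions of $(s,t)$. By Lemma \ref{lem_odd} the integral is smooth at $r=0$, and on $N$ it is the integral of $\Xi$ along the two segments $t=0$ and $s=0$.

With $v=e/s$, the segment $t=0$ gives $\int_{|v|\ge1}\theta(\nu-df_xv)$. Together with the part $|u|\le r$ this is $\psi$. The segment $s=0$ together with the part $|u|\ge1$ gives $\alpha$. Finally, $\alpha=A|_N-\psi$ is smooth and closed because $A$ and $\psi$ are.
\end{proof}

\subsection{Closedness}

For a closed $2k$-form $\xi$ on $D$ that vanishes at infinity, put
\[
Q(\xi):=\pm\int_{x\ne x'}\xi(x)\,\xi(x')\,\eta(x'-x).
\]
On each face of the compactified two-point configuration space other than the diagonal one, some point is at infinity and the integrand vanishes. On the diagonal face $\eta$ integrates to one. We can thus fix the sign of $Q$ so that $dQ(\xi)=\int_{\R^j}\xi^2$.

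Let also $L:D\to\I$ be equal to $\iota$ near infinity, and put
\[
T(L,\xi):=3Q(\xi)+\int_{\R^j}L^*\mu .
\]
On the sphere bundle $L^*S$, Lemma \ref{lem_psi} gives $\pi_*(\psi+\xi)^3=3\xi^2+L^*d\mu$. Therefore
\begin{equation}\label{eq_dT}
dT(L,\xi)=\int_{\R^j}\pi_*(\psi+\xi)^3 .
\end{equation}
On the other hand $A^3$ is closed and vanishes at infinity. By Proposition \ref{prop_gauss}, its integral along the fibers of $X\to P$ satisfies
\begin{equation}\label{eq_dA}
d\int_{X/P}A^3=\int_{\R^j}\pi_*(\psi+\alpha)^3 .
\end{equation}
Here we orient $\R^n$ so that the sign is $+$. Equivalently, $N$ is oriented as a part of $\partial X$ when $\dim P=m$.

By Fubini's theorem, $I(H_1)=\pm Q(\alpha)$ and $I(H_2)=\pm\int_{X/P}A^3$. The collisions that enter the cocycle condition give the term $\int\alpha^2$ of $dQ(\alpha)$ and the term $\int\pi_*(3\psi\alpha^2)=3\int\alpha^2$ of \eqref{eq_dA}. Since these cancel in $H$, we obtain, after fixing the global sign of $H$,
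\begin{equation}\label{eq_H}
6\calH=\int_{X/P}A^3-T(df,\alpha).
\end{equation}
By \eqref{eq_dT} and \eqref{eq_dA} this form is closed, which proves Theorem \ref{thm_main}\,(1).

\section{The Haefliger invariant}\label{sec_Haefliger}

In this section $P=[-1,1]^m$, and $f_p=\iota$ for $p$ near $\partial P$. If $m=0$, then $f$ is a single knot. Now $D$ is a $(4k-1)$-ball properly embedded in a $6k$-ball. By the Thom isomorphism, $X$ has the homology of a fiber $S^{2k}$ of $N$. Write $\partial X=N\cup\partial_0X$, where $\partial_0X$ lies over $\partial(P\times\Rb^n)$. By Proposition \ref{prop_gauss}, $A=\rho^*\sigma$ on $\partial_0X$ and $\alpha=0$ on $\partial D$.

When gluing, we allow piecewise smooth forms, that is, compatible smooth forms on the simplices of a smooth triangulation. The theorems of de Rham and Stokes hold for them.

\subsection{Replacing the Gauss form}

\begin{defn}
A \emph{framing} of $f$ is a trivialization $\phi$ of the normal bundle of $D$ that is standard near $\partial D$. It identifies $N$ with $D\times S^{2k}$. We call $\phi$ \emph{untwisted} if the map $(df,\phi):(D,\partial D)\to(GL_n(\R),1)$ is null-homotopic.
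\end{defn}

\begin{prop}\label{prop_key}
Let $\phi$ be an untwisted framing of $f$. Let $B$ be a closed $2k$-form on $X$ such that
\[
B=\rho^*\sigma\ \text{ on }\partial_0X,\qquad B=\sigma+d\beta\ \text{ on }N=D\times S^{2k},
\]
where $\beta$ is a form on $D$ that vanishes on $\partial D$. Then
\[
\int_P\calH=\frac16\int_XB^3-\frac12\int_D\beta\,d\beta .
\]
\end{prop}

\begin{proof}
Choose a homotopy from $(df,\phi)$ at $t=0$ to $1$ at $t=1$, constant near $\partial D$. It gives a map $L:[0,1]\times D\to\I$ and a trivialization
\[
C:=L^*S\cong[0,1]\times D\times S^{2k}.
\]
Attach $C$ to $X$ as a collar along $N$. Since $H^{2k}(D,\partial D)=0$, we have $\alpha=d\beta_0$ with $\beta_0=0$ on $\partial D$. Put $\xi:=d((1-t)\beta_0)$, and extend $A$ and $B$ over $C$ by
\[
A:=\psi+\xi,\qquad B:=\sigma+d((1-t)\beta).
\]

Apply \eqref{eq_dT} with parameter space $[0,1]\times P$. The form $T(L,\xi)$ equals $T(df,\alpha)$ on $\{0\}\times P$ and vanishes on the rest of the boundary. So $\int_CA^3=-\int_PT(df,\alpha)$, and \eqref{eq_H} becomes
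\[
6\int_P\calH=\int_{X\cup C}A^3 .
\]

Both $A$ and $B$ are closed and have integral one over a fiber $S^{2k}$. Hence $A-B=dE$ for some form $E$ on $X\cup C$, and
\[
A^3-B^3=d\bigl(E\,(A^2+AB+B^2)\bigr).
\]
On each face of $\partial(X\cup C)$, the forms $A$ and $B$ are the same pull-back of $\sigma$, so $A^2+AB+B^2=0$ there. Thus $A^3$ and $B^3$ have the same integral over $X\cup C$. It remains to note that
\[
\int_CB^3=3\int_{[0,1]\times D}\bigl(d((1-t)\beta)\bigr)^2=-3\int_D\beta\,d\beta .\qedhere
\]
\end{proof}

\subsection{Comparison with Haefliger's definition}\label{subsec_Haefliger}

Let $m=0$, and let $\Sigma\subset S^{6k}=\R^{6k}\cup\{\infty\}$ be the closure of the long knot $f$. We use the following classical results.

\smallskip\noindent
\textbf{Haefliger's definition} \cite[\S2]{H1}, \cite{H2}.
The sphere $\Sigma$ bounds a compact connected normally framed submanifold $V^{4k}$ of the ball $D^{6k+1}$, of signature zero. Let $\ell\in H^{2k}(D^{6k+1}\setminus V)$ be the class given by linking number with $V$. Let $\lambda\in H^{2k}(V)\cong H^{2k}(V,\partial V)$ be its pull-back under the push-off of $V$ along the first framing vector. The Haefliger invariant of $f$ is $\frac12\langle\lambda^2,[V,\partial V]\rangle$.

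\smallskip\noindent
\textbf{The Milnor--Kervaire theorem} \cite{MK}.
Suppose that the stable tangent bundle of a closed connected oriented $4k$-manifold is trivialized outside a disc. Let $o\in\pi_{4k-1}(SO)\cong\Z$ be the obstruction to extending the trivialization. Then the signature is $o$ times a non-zero constant depending only on $k$.

\begin{proof}[Proof of Theorem \ref{thm_main}\,(2)]
We may assume that the framing of $V$ is standard on $\Sigma$ near $\infty$, so that it restricts to a framing $\phi$ of $f$.

We first check that $\phi$ is untwisted. Cap off $V$ with $D^{4k}$, using the parametrization of $\Sigma$. The stable tangent bundle is trivialized over $V$ by the framing, and over $D^{4k}$ by coordinates. The two trivializations differ by the map
\[
x\longmapsto\Pi(f(x))\,\bigl(1\oplus(df_x,\phi_x)\bigr)\,\Pi(\iota x)^{-1},
\]
where $\Pi(y)$ is the frame of $\R^{6k+1}$ formed by the radial vector and the stereographic coordinate vectors at $y\in\R^{6k}$. The factors $\Pi$ do not affect the homotopy class, since $\R^{6k}$ is contractible. So $\pm o$ is the class of $(df,\phi)$ in the stable group $\pi_{4k-1}(GL_{6k}(\R))\cong\pi_{4k-1}(SO)$. It vanishes because the signature does.

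Let $W$ be the complement in $D^{6k+1}$ of an open tubular neighborhood of $V$. A tube around the long knot, together with a ball about $\infty$, is a tubular neighborhood of $\Sigma$. Hence, up to rounding corners,
\[
\partial W=X\cup(V\times S^{2k}),\qquad\partial X=\Sigma\times S^{2k},
\]
and the projection $\partial X\to S^{2k}$ is given by $\phi$ on $N$ and by $\rho$ on $\partial_0X$.

Choose the sign of $\ell$ so that it restricts to $[\sigma]+\lambda$ on $V\times S^{2k}$. Represent $\lambda$ by a closed form vanishing near $\partial V$. Then represent $\ell$ by a closed form $B$ on $W$ that equals $\sigma+\lambda$ on $V\times S^{2k}$. Proposition \ref{prop_key} applies with $\beta=0$. Combined with Stokes' theorem on $W$, it gives
\[
\calH(f)=\frac16\int_XB^3=\pm\frac16\int_{V\times S^{2k}}(\sigma+\lambda)^3=\pm\frac12\int_V\lambda^2 .
\]
The sign depends only on orientation conventions.
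\end{proof}

\subsection{Non-triviality in all dimensions}

We will find a box that meets the trivial knot in three parallel sheets, and braid the middle sheet around the other two.

Take a smooth function $h:\R\to\R$ whose only zeros are simple zeros at $0$ and $\pm1$, with $h(t)=t$ near $0$. For $z\in\R$ and $w\in\R^{2k+1}$, put $\hat w:=(h(w_1),w_2,\dots,w_{2k+1})$ and
\[
\Phi(z,w):=\bigl(w_1+zh'(w_1),\ (1-zh(w_1))\,\hat w\bigr)\in\R\times\R^{2k+1}.
\]
On $z=0$ this map is injective and has Jacobian $h'(w_1)^2+h(w_1)^2>0$. So for small $\varepsilon>0$ it embeds $\{|z|\le\varepsilon,\ |w|\le4\}$, and $1-zh(w_1)>0$ there.

The map $\mathrm{id}_{\R^{4k-2}}\times\Phi$ provides coordinates $(u,w)$ on a box in $\R^{6k}$, where $u\in U:=[-\varepsilon,\varepsilon]^{4k-1}$ and $|w|\le4$. The trivial knot $\R^{4k-1}$ meets the box in the sheets $w=0$ and $w=a_\pm:=(\pm1,0,\dots,0)$. In the box $\rho=\hat w/|\hat w|$, which is independent of $u$.

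Let $Y:=\{|w|<2\}\setminus\{a_+,a_-\}\simeq S^{2k}\vee S^{2k}$. Choose a smooth map $\gamma:U\to Y$, zero near $\partial U$, that represents the Whitehead product of the two spheres. Replace the sheet $w=0$ by the graph $w=\gamma(u)$. The resulting embedding $\R^{4k-1}\to\R^{6k}$ preserves the first $4k-2\ge m$ coordinates. It is therefore the trace of a family $f:P\to\emb{n}{j}$, which defines an element of $\pi_m(\emb{n}{j})$.

Frame the graph by the normal components of the vectors $\partial/\partial w_i$. Where $\gamma$ vanishes identically this is the standard framing, which we use on the rest of the knot. The graphs of $t\gamma$, $0\le t\le1$, give a level-preserving homotopy of framed immersions to the trivial one. So the framing is untwisted.

We need the following case of Whitehead's integral formula \cite{Wh}.

\begin{lem}\label{lem_Whitehead}
Let $\zeta$ be a closed $2k$-form on $Y$ with periods $b_\pm$ around $a_\pm$. Then $\gamma^*\zeta=d\beta$ for a form $\beta$ supported in the interior of $U$, and $\int_U\beta\,d\beta=\pm2b_+b_-$.
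\end{lem}

\begin{proof}
The form $\beta$ exists because $H^{2k}_c(\R^{4k-1})=0$. The mapping cone of $\gamma:U/\partial U\to Y$ is homotopy equivalent to $S^{2k}\times S^{2k}$. Extend $\zeta$ over the cone by $d((1-t)\beta)$. The square of the resulting class is $\pm2b_+b_-$. It also equals $-\int_U\beta\,d\beta$, since $\zeta^2=0$ on $Y$ for dimensional reasons.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}\,(3)]
Write $\sigma(w)$ for the pull-back of $\sigma$ by $w/|w|$. The form $\kappa:=\sigma(\hat w)-\sigma(w)$ vanishes near $w=0$. It is thus a closed form on $\R^{2k+1}\setminus\{a_+,a_-\}$, and both of its periods are $\pm1$.

Choose a smooth function $\chi(w)\in[0,1]$, equal to $1$ for $|w|\le3$ and to $0$ near $|w|=4$. Define
\[
B:=\begin{cases}\sigma\bigl(w-\chi(w)\gamma(u)\bigr)+\kappa&\text{in the box},\\ \rho^*\sigma&\text{outside it.}\end{cases}
\]
The two formulas agree near the boundary of the box, and $w-\chi\gamma$ vanishes only on the graph. So $B$ is a smooth closed form on $X$. Each summand has square zero, $\kappa^2$ being a $4k$-form in $2k+1$ variables. Hence $B^3=0$.

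On $N$, the difference $B-\sigma$ equals $\gamma^*\kappa$ over the graph and $\sigma(a_\pm-\gamma)$ over the sheets $w=a_\pm$. It is zero elsewhere. The three sheets are disjoint cubes in $D$, so we can choose $\beta$ on each of them by Lemma \ref{lem_Whitehead}. The graph contributes $\pm2$ to $\int_D\beta\,d\beta$. The other two sheets contribute nothing, because $\sigma(a_\pm-w)$ has period zero around $a_\mp$. Proposition \ref{prop_key} now gives $\int_P\calH=\pm1$.
\end{proof}

This completes the proof of Theorem \ref{thm_main}.

\section{Vanishing results in even codimension}\label{sec_vanish}

Now let $n-j\ge2$ be even and $j\ge2$. We recall the graph complexes of \cite{S1} in the range needed.

A graph is connected, and has \emph{internal} vertices $x\in\R^j$ and \emph{external} vertices $y\in\R^n$. Its edges carry the forms $\theta$ or $\eta$, and $\eta$-edges join internal vertices. A $\theta$-edge may be a \emph{small loop} at an internal vertex $x$, carrying the closed form $\int_{v\in S^{j-1}}\theta(df_xv)$. At least one $\theta$-edge meets each internal vertex, and at least three meet each external one. The integral of the product of the edge forms over all positions of the vertices is $I(\Gamma)$. Relabeling a graph or reversing an edge multiplies it by the same sign as $I(\Gamma)$. Graphs with parallel edges of the same type are set to zero.

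Suppose $\Gamma$ has $s$ internal vertices, $t$ external vertices and $e$ edges of type $\theta$. Put $k=e-t$ and $l=2e-3t-s$, and let $g$ be the first Betti number with small loops ignored. Such graphs span the space $\mathcal D^{k,l}_g$. By Euler's formula, $I(\Gamma)$ has degree $k(n-j-2)+(g-1)(j-1)+l$.

The coboundary $\delta$ is the signed sum of the contractions of edges that are neither loops nor parallel to another edge. A $\theta$-edge between internal vertices survives as a small loop. Each sign is that of the corresponding collision in Stokes' formula. As in \cite[Theorem 4.2]{CCL}, contracting two edges in the two orders gives opposite signs, so $\delta^2=0$.

\begin{thm}[{\cite[Theorem 1.2]{S1}}]\label{thm_even}
The map $I:\mathcal D^{k,*}_g\to\Omega^*_{DR}(\emb{n}{j})$ is a cochain map if $g=0$, or if $g=1$ and $n,j$ are odd.
\end{thm}

\begin{proof}
By Stokes' theorem, $dI(\Gamma)$ is a sum over the faces on which a set $Z$ of vertices collides or escapes to infinity \cite{BT}.

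\emph{Collisions.} Let $\Gamma_Z$ be the subgraph spanned by $Z$, without small loops. The face is a bundle whose fiber $C_Z$ consists of configurations of $Z$ modulo translation and dilation, the internal vertices lying on the tangent plane of the knot. Only the edges of $\Gamma_Z$ depend on the fiber. The faces for which $\Gamma_Z$ is a single edge give $I(\delta\Gamma)$.

In all other cases the integral over $C_Z$ vanishes. To see this we exhibit either a non-trivial motion in $C_Z$ that fixes all edge directions, or an involution that negates the integral.

If $\Gamma_Z$ is disconnected, translate one component. There are at least $j\ge2$ independent such motions, and those trivial in $C_Z$ span at most a line.

If $\Gamma_Z$ is connected and has a cycle, then $n,j$ are odd and $\Gamma_Z$ has $|Z|$ edges. Negating all positions multiplies the orientation by $(-1)^{|Z|-1}$ and the integrand by $(-1)^{|Z|}$.

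Let $\Gamma_Z$ be a tree with $|Z|\ge3$. If an internal vertex is not a leaf, dilate one of its branches about it. If an external vertex is a leaf, lengthen its edge. Otherwise the leaves are exactly the internal vertices, and all edges are $\theta$-edges. The second vertex $y$ of a longest path then either carries two leaves or is bivalent. In the first case exchange the two leaves, which gives the sign $(-1)^j(-1)^{n-1}=-1$. In the second case let $z,z'$ be the neighbors of $y$. Kontsevich's involution $y\mapsto z+z'-y$ \cite{Kon}, defined almost everywhere, gives the sign $(-1)^n(-1)^{n-1}=-1$.

\emph{Faces at infinity.} Let $Z$ have $a$ internal and $b$ external vertices. If one of them has a small loop, the integrand vanishes, because $df=\iota$ at infinity. Otherwise the forms of the edges meeting $Z$ are pulled back from the space of positions of $Z$ modulo dilation, which has dimension $ja+nb-1$. At least $(a+3b)/2$ of these edges are $\theta$-edges. If $Z$ is a proper subset, there are at least $a+b$ such edges in all, since $\Gamma$ is connected. Their product then has degree at least
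\[
(j-1)(a+b)+\tfrac12(n-j)(a+3b)=ja+nb+\tfrac12(n-j-2)(a+b),
\]
and so it vanishes. If $Z$ contains all the vertices, there may be one edge fewer, which lowers this bound by $j-1$. But then we can also divide by the translations of $\R^j$, which lowers the dimension by $j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} R. Bott and A. S. Cattaneo, \emph{Integral invariants of 3-manifolds}, J. Differential Geom. \textbf{48} (1998), 91--133.

\bibitem{BT} R. Bott and C. Taubes, \emph{On the self-linking of knots}, J. Math. Phys. \textbf{35} (1994), 5247--5287.

\bibitem{Bu} R. Budney, \emph{A family of embedding spaces}, Geom. Topol. Monogr. \textbf{13} (2008), 41--83.

\bibitem{CCL} A. S. Cattaneo, P. Cotta-Ramusino and R. Longoni, \emph{Configuration spaces and Vassiliev classes in any dimension}, Algebr. Geom. Topol. \textbf{2} (2002), 949--1000.

\bibitem{CR} A. S. Cattaneo and C. A. Rossi, \emph{Wilson surfaces and higher dimensional knot invariants}, Comm. Math. Phys. \textbf{256} (2005), 513--537.

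\bibitem{FHMM} D. Freed, J. A. Harvey, R. Minasian and G. Moore, \emph{Gravitational anomaly cancellation for M-theory fivebranes}, Adv. Theor. Math. Phys. \textbf{2} (1998), 601--618.

\bibitem{GT} N. Gauniyal and V. Turchin, \emph{Goussarov--Polyak--Viro type formulas for $(4k-1)$-dimensional knots and links in $\R^{6k}$}, arXiv:2511.14668.

\bibitem{H1} A. Haefliger, \emph{Knotted $(4k-1)$-spheres in $6k$-space}, Ann. of Math. \textbf{75} (1962), 452--466.

\bibitem{H2} A. Haefliger, \emph{Differentiable embeddings of $S^n$ in $S^{n+q}$ for $q>2$}, Ann. of Math. \textbf{83} (1966), 402--436.

\bibitem{Kon} M. Kontsevich, \emph{Feynman diagrams and low-dimensional topology}, First European Congress of Mathematics, Vol.~II, Birkh\"auser, 1994, 97--121.

\bibitem{Koy} R. Koytcheff, \emph{Graphing, homotopy groups of spheres, and spaces of long links and knots}, arXiv:2205.00635.

\bibitem{MK} J. Milnor and M. Kervaire, \emph{Bernoulli numbers, homotopy groups, and a theorem of Rohlin}, Proc. Internat. Congress Math. 1958, Cambridge Univ. Press, 1960, 454--458.

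\bibitem{Mo} T. Moriyama, \emph{An invariant of embeddings of 3-manifolds in 6-manifolds and Milnor's triple linking number}, J. Math. Sci. Univ. Tokyo \textbf{18} (2011), 193--237.

\bibitem{RT} D. Roseman and M. Takase, \emph{High-codimensional knots spun about manifolds}, Algebr. Geom. Topol. \textbf{7} (2007), 359--377.

\bibitem{S1} K. Sakai, \emph{Configuration space integrals for embedding spaces and the Haefliger invariant}, arXiv:0811.3726.

\bibitem{S2} K. Sakai, \emph{Lin--Wang type formula for the Haefliger invariant}, arXiv:1405.1947.

\bibitem{T} M. Takase, \emph{A geometric formula for Haefliger knots}, Topology \textbf{43} (2004), 1425--1447; corrected in \emph{The Hopf invariant of a Haefliger knot}, arXiv:math/0506356.

\bibitem{Wall} C. T. C. Wall, \emph{Classification problems in differential topology V. On certain 6-manifolds}, Invent. Math. \textbf{1} (1966), 355--374.

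\bibitem{Wat} T. Watanabe, \emph{Configuration space integral for long $n$-knots and the Alexander polynomial}, Algebr. Geom. Topol. \textbf{7} (2007), 47--92.

\bibitem{Wh} J. H. C. Whitehead, \emph{An expression of Hopf's invariant as an integral}, Proc. Nat. Acad. Sci. U.S.A. \textbf{33} (1947), 117--123.

\end{thebibliography}

\end{document}
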